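\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.7in,9.2in},centering]{geometry}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\map}{\dashrightarrow}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\reg}{\textup{reg}}
\newcommand{\sing}{\textup{sing}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
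\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Characterization of toric fiber bundles without positivity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and let $D$ be a simple normal crossing divisor. We describe the pairs $(X,D)$ whose logarithmic tangent bundle is trivial on all rational curves, with no assumption on $K_X+D$. Up to a finite \'etale cover and toroidal modifications, they are toric fiber bundles over pairs $(T,B)$ such that $B$ contains every rational curve of $T$. For $X$ projective and $-(K_X+D)$ nef, Druel and Lo Bianco showed that $(X,D)$ is itself a toric fiber bundle. We reach their conclusion when $X$ is K\"ahler, $-(K_X+D)$ is pseudo-effective, and triviality is only assumed on the rational curves not contained in $D$.
\end{abstract}

\maketitle

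{\small\tableofcontents}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold and let $D$ be a reduced divisor with simple normal crossings. Winkelmann proved that, if $T_X(-\log D)$ is trivial, then $X$ is an equivariant compactification of a semi-torus (\cite{Win}). Druel and Lo Bianco considered a much weaker condition. They call a vector bundle \emph{R-flat} if it pulls back to a trivial bundle under every map $\bP^1\to X$. Their main theorem (\cite[Theorem 1.1]{DLB}) states that, if $X$ is projective, $-(K_X+D)$ is nef and $T_X(-\log D)$ is R-flat, then $(X,D)$ is a toric fiber bundle over a manifold $T$ without rational curves such that $K_T\equiv 0$.

Without the nefness assumption there are many more examples. The base may carry a boundary divisor, this divisor may contain rational curves, and one may blow up strata of $D$. The purpose of this paper is to treat the general case.

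A rational curve on $X$ will be called \emph{interior} if it is not contained in $D$. We write $D^v$ for the sum of the components of $D$ which meet no interior rational curve. Toric fiber bundles over pairs and toroidal equivalence are defined in paragraph \ref{subsection:toric}.

\begin{thm}\label{thm:main}
Let $(X,D)$ be a log smooth pair with $X$ compact K\"ahler, and set $X^\circ:=X\setminus D^v$. Assume that $T_X(-\log D)$ is trivial on every interior rational curve.
\begin{enumerate}
\item There is a toric fiber bundle $a\colon (X^\circ,D_{|X^\circ})\to T^\circ$ over a complex manifold such that every rational curve meeting $X^\circ$ lies in a fiber of $a$.
\item If $-(K_X+D)$ is pseudo-effective, then $X^\circ=X$, and $T^\circ$ is a compact K\"ahler manifold without rational curves whose real first Chern class is zero.
\item If $T_X(-\log D)$ is R-flat, then a finite \'etale cover of $(X,D)$ is toroidally equivalent to a toric fiber bundle over a compact K\"ahler log smooth pair $(T,B)$. The bundle $T_T(-\log B)$ is R-flat, and $B$ contains every rational curve of $T$.
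\end{enumerate}
If $X$ is projective, then so are the bases in \textup{(2)} and \textup{(3)}.
\end{thm}

Items (1) and (3) make no assumption on $K_X+D$. Item (2) extends the theorem of Druel and Lo Bianco in three ways: $X$ need not be projective, nefness is replaced by pseudo-effectivity, and nothing is asked of the rational curves inside $D$. Theorem \ref{thm:singular} is a version for log canonical pairs. It extends \cite[Theorem 6.1]{DLB} in the same ways, and it also removes the klt type assumption made there.

The conclusion of Item (1) clearly implies the hypothesis of the theorem. We also obtain the following characterizations.

\begin{cor}\label{cor:characterization}
Let $(X,D)$ be a log smooth pair with $X$ compact K\"ahler.
\begin{enumerate}
\item The pair $(X,D)$ is a toric fiber bundle over a manifold without rational curves if and only if $D^v=0$ and $T_X(-\log D)$ is trivial on every interior rational curve.
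\item The bundle $T_X(-\log D)$ is R-flat if and only if every stratum $(S,D_S)$ of $(X,D)$ has a finite \'etale cover which is toroidally equivalent to a toric fiber bundle over a pair $(T,B)$ without interior rational curves.
\end{enumerate}
\end{cor}

\begin{rem}
In Theorem \ref{thm:main} (3), neither the toroidal modification nor the \'etale cover can be omitted, and $B$ may contain rational curves. In Theorem \ref{thm:main} (2), it is not enough to test the rational curves through general points. Examples are given in Section \ref{section:examples}.
\end{rem}

\begin{rem}
We do not settle \cite[Question 1.4]{DLB}, which asks whether the base is a torus quotient when $X$ is projective and $-(K_X+D)$ is nef. By the Beauville--Bogomolov decomposition, that question is equivalent to the existence of rational curves on all positive-dimensional simply connected projective manifolds with trivial canonical class. In the K\"ahler setting the answer is negative, since there are K3 surfaces without curves.
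\end{rem}

The first step towards Theorem \ref{thm:main} is a statement about the rational curves through one given point, which need not be general.

\begin{thm}\label{thm:point}
Let $(X,D)$ be a log smooth pair with $X$ compact K\"ahler, and let $x\in X\setminus D$. The following are equivalent.
\begin{enumerate}
\item The bundle $T_X(-\log D)$ is trivial on every rational curve through $x$.
\item The point $x$ lies on a smooth projective toric variety $F\subseteq X$ which contains every rational curve meeting it, and which has a neighbourhood in $(X,D)$ isomorphic to the product of $(F,\partial F)$ with a ball.
\end{enumerate}
\end{thm}

Iwai (\cite{Iwai}) and Druel (\cite{Druel}) have since described the projective pairs whose logarithmic tangent bundle is semistable and satisfies equality in the Bogomolov--Gieseker inequality. R-flatness does not imply these conditions, and we know of no earlier structure theorem under R-flatness alone.

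As in \cite{DLB}, we recognize toric fibers through the theorems of Biswas--dos Santos and Winkelmann, and we trivialize fibrations by flows of logarithmic vector fields. The rest of the argument is different, and uses neither the minimal model program nor a canonical bundle formula. Theorem \ref{thm:point} is proved by deforming rational curves. To understand what happens along $D^v$, we prove a Harnack-type inequality for R-flat bundles and use it to produce a torus action on an \'etale cover of $X$.

\subsection*{Structure of the paper}
Section \ref{section:notation} fixes terminology and states the known results on which we rely. Theorem \ref{thm:point} is proved in Section \ref{section:point}. Section \ref{section:preparation} contains the Harnack-type inequality and two lemmas on bimeromorphic maps. The remaining results are proved in Section \ref{section:proofs}, and examples follow in Section \ref{section:examples}.

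\section{Notation, conventions and known facts}\label{section:notation}

\subsection{Global conventions}
We work with complex analytic spaces. Manifolds are connected, and $\bB$ denotes a small ball centered at $0$ in some $\bC^q$. A \emph{rational curve} is a nonconstant holomorphic map $\nu\colon\bP^1\to X$, or its image. A vector bundle is \emph{trivial on} this curve if its pull-back by $\nu$ is trivial. The curve is \emph{free} (resp.\ \emph{very free}) if $\nu^*T_X$ is nef (resp.\ ample). A line bundle on a compact manifold is \emph{pseudo-effective} if it has a singular metric with plurisubharmonic local weights.

On a compact manifold, a morphism between trivial bundles is a constant matrix, so its kernel and cokernel are trivial. We use this without comment.

\subsection{Strata}
A \emph{log smooth pair} $(X,D)$ consists of a manifold and a reduced divisor with simple normal crossings. Its \emph{strata} are $X$ and the connected components of the intersections of components of $D$. Let $S$ be a stratum and let $D_1,\dots,D_k$ be the components of $D$ containing it. The other components cut out a divisor $D_S$ on $S$, and there is an exact sequence
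\begin{equation}\label{eq:residue}
0\to \sO_S^{\oplus k}\xrightarrow{(\rho_1,\dots,\rho_k)} T_X(-\log D)_{|S}\to T_S(-\log D_S)\to 0.
\end{equation}
Here $\rho_i$ is the restriction of $z_i\partial_{z_i}$, in any coordinates adapted to $D$ in which $D_i=\{z_i=0\}$. In particular, $(K_X+D)_{|S}=K_S+D_S$. Moreover, on a rational curve contained in $S$, the bundle $T_X(-\log D)$ is trivial if and only if $T_S(-\log D_S)$ is.

\subsection{Toric fiber bundles}\label{subsection:toric}
We write $\partial F$ for the boundary divisor of a toric variety $F$. A point counts as a toric variety.

\begin{defn}
A holomorphic map $\pi\colon (Y,\Delta)\to T$ onto a manifold is a \emph{toric fiber bundle} if, locally on $T$, it is isomorphic to the projection $(F,\partial F)\times\bB\to\bB$, with $F$ a projective toric variety. If $F$ is smooth and $(T,B)$ is log smooth, we call $(Y,\Delta+\pi^*B)$ a \emph{toric fiber bundle over $(T,B)$}.
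\end{defn}

In the latter case, $T_Y(-\log(\Delta+\pi^*B))$ is trivial on the preimage of any small open subset of $T$.

\begin{defn}
A bimeromorphic morphism $p\colon (W,D_W)\to (X,D)$ of compact log smooth pairs is a \emph{toroidal modification} if it is log \'etale. This means that $D_W=p^{-1}(D)$ and that $p^*\Omega^1_X(\log D)\to\Omega^1_W(\log D_W)$ is an isomorphism. Two pairs are \emph{toroidally equivalent} if they have a common toroidal modification.
\end{defn}

The basic example is the blow-up of a stratum.

\subsection{Rational connectedness}
A \emph{rationally connected manifold} is always projective. A \emph{rationally connected subvariety} of $X$ is the image of such a manifold under a holomorphic map to $X$.

\begin{fact}[{\cite{KMM}, \cite[IV.3]{Kollar}, \cite{GHS}}]\label{fact:rc}
A rationally connected manifold is simply connected, and satisfies $h^{p,0}=0$ for $p>0$. If it has positive dimension, then any finite subset lies on a very free curve.

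A compact K\"ahler manifold is rationally connected if it contains a very free curve, or if it maps onto $\bP^1$ with rationally connected general fibers. (In both cases $h^{2,0}=0$, so the manifold is projective.)
\end{fact}

\begin{fact}[\cite{Cam92,Cam04,KMM}]\label{fact:mrc}
A compact K\"ahler manifold $X$ has a \emph{maximal rationally connected (MRC) fibration}. This is a meromorphic map $X\map Q$ which restricts to a proper submersion with rationally connected fibers between dense Zariski open sets. A rational curve meeting a very general fiber is contained in it. Every point of $X$ lies on a limit of fibers in the cycle space, and any two points of such a limit are joined by a chain of rational curves.
\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{BdS}}]\label{fact:BdS}
An R-flat vector bundle on a rationally connected manifold is trivial.
\end{fact}

\subsection{Further results}

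\begin{fact}[\cite{Win}]\label{fact:Win}
A projective log smooth pair with trivial logarithmic tangent bundle is a toric fiber bundle over its Albanese variety.
\end{fact}

\begin{fact}[{\cite{BDPP} in the projective case, \cite[Theorem 1.1]{Ou} in general}]\label{fact:uniruled}
If a compact K\"ahler manifold is not uniruled, then its canonical bundle is pseudo-effective.
\end{fact}

Fact \ref{fact:uniruled} is only used for the assertions in which $-(K_X+D)$ is assumed pseudo-effective.

\begin{fact}[{\cite[Theorem 1]{Siu}}]\label{fact:Siu}
Let $A$ be a proper closed analytic subset of a manifold $Y$, and let $U\subseteq Y$ be an open set meeting every codimension one component of $A$. Then a meromorphic map from $(Y\setminus A)\cup U$ to a compact K\"ahler manifold extends meromorphically to $Y$.
\end{fact}

\subsection{Resolution of singularities}
If $X$ is normal and $D$ is a reduced divisor, $T_X(-\log D)$ is the sheaf of vector fields preserving $D$. The next lemma is essentially \cite[Lemma 2.10]{DLB}. We recall the argument in the analytic setting.

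\begin{lemma}\label{lemma:resolution}
Let $(X,D)$ be a log canonical pair with $X$ compact, $D$ reduced and $T_X(-\log D)$ locally free. Then there is a resolution $\beta\colon\tilde X\to X$, composed of blow-ups with centers over $D\cup X_\sing$, such that $\tilde D:=\beta^{-1}(D\cup X_\sing)$ is a simple normal crossing divisor and $\beta^*T_X(-\log D)=T_{\tilde X}(-\log\tilde D)$.
\end{lemma}

\begin{proof}
Resolve $X$ and then principalize the reduced preimage of $D\cup X_\sing$, using algorithms which commute with local analytic isomorphisms (\cite{Wlo}). The local flows of sections of $T_X(-\log D)$ preserve the successive centers, so these sections lift. This gives a map $\beta^*T_X(-\log D)\to T_{\tilde X}(-\log\tilde D)$. Its determinant vanishes along the effective divisor $\beta^*(K_X+D)-(K_{\tilde X}+\tilde D)$. Since $(X,D)$ is log canonical, this divisor is zero.
\end{proof}

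\section{Rational curves through a given point}\label{section:point}

This section contains the proof of Theorem \ref{thm:point}. We begin with a refinement of Fact \ref{fact:BdS} (see \cite{Pan} for related criteria). It is obtained by adding one equation to the dimension count for smoothing combs in \cite{KMM}.

\begin{lemma}\label{lemma:triviality}
Let $F$ be a rationally connected manifold and let $x\in F$. A vector bundle $\sE$ which is trivial on every rational curve through $x$ is trivial.
\end{lemma}

\begin{proof}
By Fact \ref{fact:BdS}, it suffices to show that $c^*\sE$ is trivial for a rational curve $c\colon\bP^1\to F$ missing $x$. Set $h:=h^1(\bP^1,c^*T_F)$ and $m:=h+2$, and choose distinct points $p_0,\dots,p_m\in\bP^1$. Let $\mathcal C\to\bC^m$ be the blow-up of $\bP^1\times\bC^m$ along the subvarieties $\{p_i\}\times\{t_i=0\}$, $1\le i\le m$. The fiber $\mathcal C_t$ consists of a handle $\bP^1$, with a tooth attached at $p_i$ for each $i$ such that $t_i=0$. For $0\le i\le m$, let $\sigma_i$ be the strict transform of $\{p_i\}\times\bC^m$. For $i\ge1$, the point $\sigma_i(t)$ lies on the $i$-th tooth if $t_i=0$, and on the handle otherwise.

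Define $u_0\colon\mathcal C_0\to F$ to be $c$ on the handle and, on the $i$-th tooth, a very free curve sending the node to $c(p_i)$ and $\sigma_i(0)$ to $x$. Let $H$ be the germ at $(0,u_0)$ of the space of pairs $(t,u\colon\mathcal C_t\to F)$ with $u(\sigma_i(t))=x$ for $1\le i\le m$. Let $H_0\subseteq H$ be the locus $t=0$. Since the teeth are very free, the bundle $u_0^*T_F(-\sigma_1-\dots-\sigma_m)$ has $h^1=h$. If $\chi$ denotes its Euler characteristic, deformation theory (\cite[Theorem II.1.7]{Kollar}) gives
$$\dim H\ge\chi+m=\chi+h+2\ge\dim H_0+2.$$

Let $(t,u)\in H\setminus H_0$. The image of each component of $\mathcal C_t$ contains $x$. Thus $u^*\sE$ is trivial on each component, and hence on the tree $\mathcal C_t$. In particular, $u^*\sE(-\sigma_0)$ has Euler characteristic zero on all of $H$. The locus $J\subseteq H$ where $H^0(\mathcal C_t,u^*\sE(-\sigma_0))\ne0$ is therefore the zero set of a single determinant. It is contained in $H_0$, so it is empty by the inequality above.

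As $u_0^*\sE$ is trivial on the teeth, we conclude that $c^*\sE$ has degree zero and that $H^0(\bP^1,c^*\sE(-1))=0$. Hence $c^*\sE$ is trivial.
\end{proof}

Next we construct the candidate for the fiber through $x$. The smoothness of the locus swept out by chains of rational curves through a special point of a convex manifold is discussed in \cite{BM}.

\begin{prop}\label{prop:immersion}
Let $X$ be a compact K\"ahler manifold and let $x\in X$. Assume that $x$ lies on a rational curve, and that all rational curves through $x$ are free. Then there exist a rationally connected manifold $F$, a generically injective immersion $\iota\colon F\to X$ and a point $\tilde x\in\iota^{-1}(x)$ with the following properties.
\begin{enumerate}
\item The normal bundle of $\iota$ is trivial on every very free curve of $F$ through $\tilde x$.
\item Every rationally connected subvariety of $X$ containing $x$ has dimension at most $\dim F$.
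\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be the space of maps $\nu\colon\bP^1\to X$ with $\nu(0)=x$. By assumption, it is smooth with tangent spaces $H^0(\bP^1,\nu^*T_X(-1))$. Let $\sP_\nu\subseteq\nu^*T_X$ be the sum of the summands of positive degree, so that $\nu^*T_X/\sP_\nu$ is trivial. For $t\ne0$, the differential at $(t,\nu)$ of the evaluation map $e\colon\bP^1\times M\to X$ has image $\sP_\nu(t)$. Let $r\ge1$ be the largest rank of the bundles $\sP_\nu$, and call $\nu$ \emph{maximal} if $\sP_\nu$ has rank $r$.

Since an ample bundle on $\bP^1$ has no nonzero map to a trivial bundle, we have:
\begin{itemize}
\item[$(*)$] If $\mu\colon V\to X$ is a holomorphic map from a manifold, $\hat\nu$ is a very free curve on $V$, and $\nu:=\mu\circ\hat\nu$ belongs to $M$, then $d\mu$ maps $\hat\nu^*T_V$ into $\sP_\nu$.
\end{itemize}
If $V$ is rationally connected and $x\in\mu(V)$, we may take $\hat\nu$ through a general point of $V$. Hence rationally connected subvarieties containing $x$ have dimension at most $r$.

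\medskip

Let $\nu$ be maximal and let $M_\nu$ be its connected component in $M$. The irreducible components of the Douady space of $\bP^1\times X$ are compact (\cite{Fujiki}). It follows that the closure $V_\nu$ of $e(\bP^1\times M_\nu)$ is an irreducible analytic set of dimension $r$. Let $F_\nu$ be its normalization. The map $e$ lifts uniquely to $\tilde e\colon\bP^1\times M_\nu\to F_\nu$, and we set $\tilde\nu:=\tilde e(\cdot,\nu)$. Call a point of $F_\nu$ \emph{good} if $F_\nu$ is smooth and $F_\nu\to X$ is an immersion at this point.

We claim that $\tilde\nu(t)$ is good for all $t\in\bP^1$. If $t\ne0$, then $e$ restricts to an immersion on some smooth $r$-dimensional germ through $(t,\nu)$. The image of this germ is smooth of dimension $r$, and lies in the branch of $V_\nu$ corresponding to $\tilde\nu(t)$. So it equals that branch, and $\tilde\nu(t)$ is good. To treat $t=0$, set $h(t):=t(t-1)$. The curve $\nu\circ h$ is maximal, and composition with $h$ maps $M_\nu$ into $M_{\nu\circ h}$. Thus $V_\nu\subseteq V_{\nu\circ h}$, and equality holds for dimension reasons. By uniqueness of $\tilde e$, the lift of $\nu\circ h$ is $\tilde\nu\circ h$. Hence $\tilde\nu(0)=(\tilde\nu\circ h)(1)$ is good as well.

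The subbundles $\tilde\nu^*T_{F_\nu}$ and $\sP_\nu$ of $\nu^*T_X$ agree for $t\ne0$, and hence everywhere. So $\tilde\nu$ is a very free curve in the smooth locus of $F_\nu$.

\medskip

Fix a maximal curve $\nu_0$ and set $F:=F_{\nu_0}$. By Fact \ref{fact:rc}, a K\"ahler resolution $\hat F\to F$ is rationally connected. Choose $\hat x\in\hat F$ over $x$, with image $\tilde x\in F$. Given $\hat y\in\hat F$, take a very free curve $\hat\nu$ with $\hat\nu(0)=\hat x$ which passes through $\hat y$ and through a general point. Its image $\nu$ in $X$ is maximal by $(*)$. The deformations of $\hat\nu$ fixing $\hat\nu(0)$ dominate $\hat F$, so $V_\nu=V_{\nu_0}$. Since $\nu$ meets the smooth locus of $V_\nu$, its lift $\tilde\nu$ is the image of $\hat\nu$ in $F$. By the claim, the image of $\hat y$ is good.

Thus $F$ is smooth of dimension $r$ and is immersed in $X$. Item (2) has already been checked. In Item (1), $(*)$ shows that the pull-back of $T_F$ lies in $\sP_\nu$. It equals $\sP_\nu$ by the choice of $r$, and so the pull-back of the normal bundle is trivial.
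\end{proof}

The following lemma will show that no rational curve leaves $F$.

\begin{lemma}\label{lemma:saturation}
Let $X$ be a compact K\"ahler manifold, let $F$ be a rationally connected manifold, and let $j\colon F\times\bB\to X$ be a local biholomorphism. Set $F_w:=j(F\times\{w\})$. Assume that $F_0$ lies in no rationally connected subvariety of larger dimension. Let $c$ be a rational curve with $c(0)=j(y,0)$. Then the lift through $(y,0)$ of the germ of $c$ at $0$ is contained in $F\times\{0\}$.
\end{lemma}

\begin{proof}
Write the lift as $s\mapsto(y(s),w(s))$. Call a closed analytic set $V\subseteq X$ \emph{saturated} if $j^{-1}(V)=F\times S$ for some $S\subseteq\bB$. Irreducible components and singular loci of saturated sets are saturated. Let $V$ be minimal among the saturated sets containing $c(\bP^1)$. It is irreducible.

Let $\hat V\to V$ be a K\"ahler resolution which is an isomorphism over $V_\reg$. Let $g\colon\hat V^\circ\to Q^\circ$ be the proper submersion of Fact \ref{fact:mrc}, and set $V^*:=V_\reg\cap\hat V^\circ$.

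We claim that, if $F_w$ meets $V^*$, then it is contained in $V^*$ and in a fiber of $g$. Indeed, $w\in S_\reg$, and $j\colon F\times S_\reg\to V_\reg$ is open. So $w$ is a limit of points $w_k\in S_\reg$ such that $F_{w_k}$ meets a very general fiber of $g$, at points converging to a given point $v\in F_w\cap V^*$. Each $F_{w_k}$ lies in the corresponding fiber. Since $g$ is proper, $F_w$ lies in the fiber through $v$. As $F_w\subseteq V_\reg$, this proves the claim.

It follows that $V\setminus V^*$ is saturated. By minimality of $V$, we have $c(s)\in V^*$ for all but finitely many $s$. Consider the closure in $\bP^1\times\hat V$ of the set of pairs $(s,v)$ with $c(s)\in V^*$, $v\in\hat V^\circ$ and $g(v)=g(c(s))$. It is analytic because $g$ is meromorphic on $\hat V$. Its K\"ahler resolutions are rationally connected by Fact \ref{fact:rc}. By the claim, its image $V'\subseteq X$ contains $F_{w(s)}$ for all small $s\ne0$, and hence also for $s=0$. If $w(s)$ were not constant, we would have $\dim V'>\dim F$, contrary to our assumption.
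\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Set $\sE:=T_X(-\log D)$. If (2) holds, then $\sE_{|F}$ is trivial, and (1) follows.

Assume (1). If no rational curve passes through $x$, take $F=\{x\}$. Otherwise, the map $\sE\to T_X$ shows that $T_X$ is generically generated by sections on every rational curve through $x$. These curves are therefore free. Let $\iota\colon F\to X$ and $\tilde x$ be as in Proposition \ref{prop:immersion}, and let $\sN$ be the normal bundle of $\iota$. By Lemma \ref{lemma:triviality}, $\iota^*\sE$ is trivial.

Since $x\notin D$, there are sections $\xi_1,\dots,\xi_q$ of $\iota^*\sE$ whose images form a basis of $\sN$ at $\tilde x$. They form a basis of $\sN$ along every very free curve through $\tilde x$, because $\sN$ is trivial on such a curve. These curves cover $F$. Hence $\sN$ is trivial and $\iota^*\sE\to\sN$ is surjective. Surjectivity means that $\iota$ is transverse to all strata of $(X,D)$. Thus $(F,\iota^*D)$ is log smooth, and its logarithmic tangent bundle is the kernel of $\iota^*\sE\to\sN$, which is trivial. By Fact \ref{fact:Win}, $F$ is toric and $\iota^*D=\partial F$.

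Pulling back the complex structure of $X$ to a tubular neighbourhood, we extend $\iota$ to a local biholomorphism $j\colon X_1\to X$, where $X_1$ contains $F$ as a submanifold. Since $H^1(F,\sN)=0$, Kodaira's theorem (\cite{Kodaira}) gives a family of deformations of $F$ in $X_1$ over a ball $\bB$ with tangent space $H^0(F,\sN)$. As $\sN$ is trivial, the total space of the family maps to $X_1$ by a local biholomorphism along $F$. So we may assume that there is a proper submersion $X_1\to\bB$ with central fiber $F$.

Since $H^1(F,\iota^*\sE)=0$, the $\xi_i$ extend to sections of $j^*\sE$ after shrinking $\bB$. The fibers being compact and connected, these sections project to a frame of $T_\bB$. Hence the coordinate vector fields of $\bB$ lift to logarithmic vector fields. Their flows give an isomorphism $(X_1,j^*D)\cong(F,\partial F)\times\bB$, after shrinking $\bB$ again.

By Proposition \ref{prop:immersion} (2), Lemma \ref{lemma:saturation} applies to $j$. In particular, every rational curve meeting $\iota(F)$ is contained in $\iota(F)$.

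It remains to see that $\iota$ is injective, for then $j$ is injective once $\bB$ is small enough. Suppose that $\iota(y_1)=\iota(y_2)$. Take a rational curve $\tilde c$ on $F$ through a general point, with $\tilde c(0)=y_1$. By Lemma \ref{lemma:saturation}, the germ of $\iota\circ\tilde c$ also has a lift to $F$ through $y_2$. The two lifts agree for small $s\neq0$ because $\iota$ is generically injective. Therefore $y_1=y_2$.
\end{proof}

\section{Preparation for the proofs}\label{section:preparation}

The following inequality takes the place of the descent theorem \cite[Theorem 1.9]{DLB} in our argument.

\begin{lemma}\label{lemma:harnack}
Let $\sE$ be an R-flat hermitian vector bundle on a compact K\"ahler manifold $X$, and let $d>0$. There is a constant $C$ such that
$$\max|s|\le C\min|s|$$
for every rational curve $\nu$ of area at most $d$ and every $s\in H^0(\bP^1,\nu^*\sE)$.
\end{lemma}

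\begin{proof}
Otherwise there are curves $\nu_k$ of area at most $d$ and sections $s_k$ with $\max|s_k|=1$ and $\min|s_k|\to0$. View $s_k$ as a rational curve in the projective completion of the total space of $\sE$, which is a compact K\"ahler manifold. It is homotopic to the curve $\nu_k$ in the zero section, so the areas of the $s_k$ are bounded.

By Gromov's compactness theorem (\cite{Gromov}), a subsequence of their images converges in the Hausdorff topology to a connected finite union $R$ of rational curves. The set $R$ lies in the closed unit ball bundle of $\sE$. It meets the zero section but is not contained in it.

Each component of $R$ is parametrized by a section of $\nu^*\sE$ for some map $\nu\colon\bP^1\to X$. Since $\nu^*\sE$ is trivial, the component is either contained in the zero section or disjoint from it. This contradicts the connectedness of $R$.
\end{proof}

We will establish toroidal equivalence by means of a metric criterion.

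\begin{lemma}\label{lemma:graph}
Let $\phi\colon(Y,D_Y)\map(X,D)$ be a bimeromorphic map of compact log smooth pairs which restricts to an isomorphism $Y\setminus D_Y\cong X\setminus D$. Fix hermitian metrics on $T_Y(-\log D_Y)$ and $T_X(-\log D)$. If $d\phi$ and its inverse are bounded on $Y\setminus D_Y$, then the two pairs are toroidally equivalent.
\end{lemma}

\begin{proof}
Let $G$ be the normalization of the graph of $\phi$, with projections $p\colon G\to X$ and $q\colon G\to Y$. Let $D_G$ be the reduced divisor $p^{-1}(D)=q^{-1}(D_Y)$. By Riemann's extension theorem, $p^*\Omega^1_X(\log D)$ and $q^*\Omega^1_Y(\log D_Y)$ are the same subsheaf $\sA$ of the sheaf $\Omega_G^{[1]}(\log D_G)$ of reflexive logarithmic forms.

Let $P$ be a component of $D_G$. Near a general point of $P$ we have the residue sequence
$$0\to\Omega^1_P\to\Omega^1_G(\log P)_{|P}\to\sO_P\to0.$$
If $z$ is a local equation of $D$, then $p^*(dz/z)$ is a section of $\sA$ with nonzero residue. The sheaf $\sA$ also contains the holomorphic forms pulled back from $X$ and from $Y$. These generate $\Omega^1_P$ at a general point, because $P\to X\times Y$ is finite. By Nakayama's lemma, $\sA=\Omega^{[1]}_G(\log D_G)$ in codimension one, and hence everywhere since both sheaves are reflexive.

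Thus $T_G(-\log D_G)$ is locally free and $K_G+D_G=p^*(K_X+D)$. In particular, $(G,D_G)$ is log canonical. As $G\setminus D_G$ is smooth, the resolution of $(G,D_G)$ given by Lemma \ref{lemma:resolution} is a toroidal modification of both pairs.
\end{proof}

The last lemma is needed only for singular pairs.

\begin{lemma}\label{lemma:fibers}
In the setting of Lemma \ref{lemma:resolution}, any two points in a fiber of $\beta$ are joined by a chain of rational curves.
\end{lemma}

\begin{proof}
Let $y\in\tilde X$, let $S$ be the smallest stratum containing $y$, and let $V$ be the connected component through $y$ of the fiber of $\beta_{|S}$. A fiber of $\beta$ is connected and is a finite union of such projective sets $V$. So it suffices to show that $V$ is toric.

Lift to $\tilde X$ a frame of $T_X(-\log D)$ near $\beta(y)$. For small times, the flows of these vector fields are defined near $\beta^{-1}(\beta(y))$. They preserve strata, send fibers of $\beta$ to fibers of $\beta$, and move $y$ to any nearby point of $S$. We may therefore assume that $V$ is a component of a general fiber of $\beta_{|S}$. Then $V$ is smooth, is transverse to the strata of $(S,\tilde D_S)$, and has trivial normal bundle in $S$.

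The bundle $T_{\tilde X}(-\log\tilde D)_{|V}$ is trivial. By \eqref{eq:residue}, so is $T_S(-\log\tilde D_S)_{|V}$, and hence so is the logarithmic tangent bundle of $(V,\tilde D_S\cap V)$. By Fact \ref{fact:Win}, this pair is a toric fiber bundle over an abelian variety. A minimal stratum $V_0$ of the pair maps onto that abelian variety, so it is enough to prove that $V_0$ is a point.

Let $\tilde D_1,\dots,\tilde D_k$ be the components of $\tilde D$ containing $V_0$. The others are disjoint from $V_0$. Choose sections $\alpha_i$ of the trivial bundle $\Omega^1_{\tilde X}(\log\tilde D)_{|V_0}$ with $\alpha_i(\rho_j)=\delta_{ij}$. If $z$ is a local equation of $\tilde D_i$, then $dz/z-\alpha_i$ vanishes on all the $\rho_j$, and so induces a local holomorphic $1$-form on $V_0$. Replacing $z$ by $uz$ adds $du/u$ to this form. Hence $\sO(\tilde D_i)_{|V_0}$ has a holomorphic connection, and is numerically trivial.

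On the other hand, some divisor supported on $\tilde D$ is $\beta$-ample, by the construction of $\beta$. It follows that $V_0$ is a point.
\end{proof}

\section{Proofs}\label{section:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\sE:=T_X(-\log D)$, and let $r$ be the dimension of a general fiber of the MRC fibration of $X$. Item (1) is proved in Steps 1 and 2, Item (2) in Step 3, and Item (3) in Steps 4 to 6.

\medskip

\noindent\textit{Step 1.}
For $x\in X\setminus D$, let $F_x$ be the toric variety given by Theorem \ref{thm:point}. It is the set of points joined to $x$ by a chain of rational curves.

By Fact \ref{fact:mrc}, $F_x$ contains a limit of MRC fibers, so $\dim F_x\ge r$. Some slice of the product neighbourhood $F_x\times\bB$ meets a very general MRC fiber and is then contained in it, so $\dim F_x\le r$. Thus all the $F_x$ have dimension $r$. Each slice contains a point $x'\notin D$ and lies in $F_{x'}$, so it equals $F_{x'}$.

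It follows that the union $\Omega$ of the $F_x$ is a connected open set, partitioned by the $F_x$. Let $a\colon\Omega\to T^\circ$ be the quotient map. The space $T^\circ$ is Hausdorff, since each $F_x$ is compact and has arbitrarily small product neighbourhoods. These neighbourhoods make $T^\circ$ a manifold and $a$ a toric fiber bundle. Every rational curve meeting $\Omega$ lies in a fiber.

\medskip

\noindent\textit{Step 2.}
We show that $\Omega=X^\circ$. Interior rational curves lie in $\Omega$, and every point of $\Omega\cap D$ lies on one of them. So $D^v$ is the sum of the components of $D$ which are disjoint from $\Omega$. In particular, $\Omega\subseteq X^\circ$.

The general MRC fibers are fibers of $a$, and they fill a dense Zariski open subset $X^*$ of $X$. A component of $D$ meeting $\Omega$ meets all the slices of some product neighbourhood, and therefore meets $X^*$. Hence $A:=\textup{Supp}(D-D^v)\setminus X^*$ is an analytic subset of codimension at least $2$ in $X$, and $X^\circ\setminus A\subseteq\Omega$.

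Let $x\in X^\circ$. We prove that $x\in\Omega$ by induction on the number $k$ of components of $D$ through $x$. The case $k=0$ is clear. If $k\ge1$, choose a coordinate ball $U$ around $x$ which meets only these $k$ components, one of them being $D_1=\{z_1=0\}$.

The lattices of one-parameter subgroups of the fibers of $a$ form a local system on $\Omega$. It is trivial on the simply connected set $U\setminus A$. Along the connected set $(D_1\cap U)\setminus A$ it has a distinguished section, namely the primitive generator of the ray corresponding to $D_1$. Extend this section to $U\setminus A$, and let $\xi$ be the associated vector field. Then $\xi$ is tangent to the fibers of $a$, vanishes along $D_1$, and satisfies $\xi(z_1)/z_1=1$ there. By Hartogs' theorem, $\eta:=\xi/z_1$ extends to a holomorphic vector field on $U$, with $\eta(z_1)=1$ along $D_1$.

Let $\gamma$ be the integral curve of $\eta$ with $\gamma(0)=x$. For small $s\ne0$ we have $\gamma(s)\notin D_1$, so $\gamma(s)\in\Omega$ by induction. Since $\eta$ is tangent to the fibers of $a$ on $U\cap\Omega$, all these points lie in one fiber. This fiber is compact, so it contains $x$. Item (1) is proved.

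\medskip

\noindent\textit{Step 3.}
Choose a torus-fixed point in a fiber of $a$, and let $Z$ be the smallest stratum containing it. It has codimension $r$, and $Z^\circ:=Z\setminus D^v$ is a connected component of the locus of torus-fixed points of the fibers. Thus $Z^\circ\to T^\circ$ is finite and \'etale. We record two properties of $Z$.
\begin{itemize}
\item[(a)] We have $D_Z=D^v_{|Z}$. Indeed, a component of $D-D^v$ meeting $Z$ without containing it would meet $Z^\circ$, because $D$ has normal crossings. But a point of $X^\circ$ lies on at most $r$ components of $D$.
\item[(b)] Every rational curve of $Z$ lies in $D_Z$. Otherwise it would lie in a fiber of $a$, and the fibers meet $Z$ in finite sets.
\end{itemize}
If $D_Z=0$, then $T^\circ$ is compact, so $X^\circ$ is compact and equals $X$. In this case $T^\circ$ has the finite \'etale cover $Z$. It is therefore K\"ahler, projective if $X$ is, and it contains no rational curve by (b).

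Assume now that $-(K_X+D)$ has a singular metric with plurisubharmonic weights. This line bundle is trivial on the fibers of $a$. So on each fiber the weights are either everywhere finite or identically $-\infty$. The first case occurs for some fiber, and $Z$ meets all fibers. Hence the metric restricts to $Z$, and $-(K_Z+D_Z)$ is pseudo-effective.

By (b) and Fact \ref{fact:uniruled}, $K_Z$ is pseudo-effective as well. A nonzero closed positive $(1,1)$-current has positive degree with respect to a K\"ahler class. Therefore $D_Z=0$ and $c_1(Z)=0$ in $H^2(Z,\mathbb R)$. This proves Item (2).

\medskip

\noindent\textit{Step 4.}
From now on $\sE$ is R-flat. We may assume that $r\ge1$, since otherwise we can take $(T,B)=(X,D)$. In this step we construct a torus action on an \'etale cover of $X$.

Let $F$ be the typical fiber of $a$, let $\bT$ be its torus, and let $\ft=H^0(F,T_F(-\log\partial F))$ be the Lie algebra of $\bT$. We have $\textup{Aut}(F,\partial F)=\bT\rtimes\Gamma$, where $\Gamma\subset\textup{GL}(\ft)$ is the finite group of automorphisms of the fan. Fix a norm on $\ft$ and a hermitian metric on $\sE$.

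The deformations of one very free curve of $F$ join a dense set of pairs of points. Transport these curves to the fibers $X_t$ of $a$ by isomorphisms of pairs. They represent finitely many homology classes in $X$, because $T^\circ$ is connected and $\Gamma$ is finite. By Lemma \ref{lemma:harnack} and continuity, there is a constant $C$ such that
\begin{equation}\label{eq:harnack}
|s(y)|\le C|s(y')|\quad\text{for all } t\in T^\circ,\ s\in H^0(X_t,\sE_{|X_t})\text{ and } y,y'\in X_t.
\end{equation}

Let $y\in X_t$. An isomorphism $(F,\partial F)\cong(X_t,D_{|X_t})$ induces an injective linear map $\lambda\colon\ft\to\sE_y$, which depends only on the class of the isomorphism modulo $\bT$. These maps form a closed submanifold $P^\circ$, possibly disconnected, of the total space of $\textup{Hom}(\ft,\sE)$ over $X^\circ$. It is a principal $\Gamma$-bundle over $X^\circ$. We claim that there is a constant $C'$ such that
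\begin{equation}\label{eq:bounds}
|v|/C'\le|\lambda(v)|\le C'|v|\quad\text{for all }\lambda\in P^\circ\text{ and }v\in\ft.
\end{equation}
By \eqref{eq:harnack}, it is enough to check this when $y$ is a torus-fixed point of its fiber. Then $y$ lies on a stratum $S$ of codimension $r$. The map $\lambda$ sends the generators of a maximal cone of the fan to the vectors $\rho_1(y),\dots,\rho_r(y)$ of \eqref{eq:residue}. The sections $\rho_i$ are linearly independent at every point of the compact manifold $S$. There are finitely many strata and finitely many cones, so the claim follows.

By the upper bound in \eqref{eq:bounds}, the symmetric functions of the sheets of $P^\circ$ extend holomorphically across $D^v$. Hence the closure $P$ of $P^\circ$ is analytic and finite over $X$. By the lower bound, $P$ consists of injective maps, so $\Gamma$ acts freely on $P$ and on its normalization $\tilde P$. The map $\tilde P/\Gamma\to X$ is finite and bimeromorphic, hence an isomorphism. Therefore $\tilde P\to X$ is \'etale.

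Replace $X$ by a connected component of $\tilde P$. The divisor $D^v$ is replaced by its preimage, and the fibers of $a$ by their lifts. We now have a tautological map $\ft\to H^0(X,\sE)$. Over $X^\circ$, these vector fields commute and integrate to an action of $\bT$. Since $X$ is compact and $X^\circ$ is dense, the same holds on $X$. Thus $\bT$ acts on $(X,D)$, and locally over $T^\circ$ the bundle $a$ is equivariantly isomorphic to $F\times\bB$.

\medskip

\noindent\textit{Step 5.}
We build a toric fiber bundle from the normal bundle of a fixed component, in the spirit of the Bia\l ynicki-Birula decomposition (\cite{BB,CS}).

Choose a fixed point $o\in F$. Its affine chart is $\bC^r$, on which $\bT$ acts through a basis $\chi_1,\dots,\chi_r$ of the character lattice. The point $o$ defines a section $Z^\circ$ of $a$, which we identify with $T^\circ$. Its closure is a stratum $Z$ as in Step 3. Set $(T,B):=(Z,D_Z)$. By \eqref{eq:residue} and (b), this pair has the properties required in Item (3).

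The torus fixes $Z$ pointwise, and $\sN_{Z/X}$ is a sum of line bundles with weights $\chi_1,\dots,\chi_r$. Write $\sN_{Z/X}=Q\times^{\bT}\bC^r$, where $Q$ is a principal $\bT$-bundle over $Z$, and set
$$\pi\colon Y:=Q\times^{\bT}F\to Z.$$
Let $D_Y$ be the sum of the fiberwise toric boundary and of $\pi^*B$. Then $(Y,D_Y)$ is a toric fiber bundle over $(T,B)$. It contains $\sN_{Z/X}$ as an open set, and we identify $Z$ with the zero section.

Let $K\subset\bT$ be the compact torus. By Cartan's linearization lemma, near any point of $Z$ there are coordinates $(w,z_1,\dots,z_r)$ on $X$ in which $K$ fixes $w$ and multiplies $z_i$ by $\chi_i$. Since the $\chi_i$ form a basis, every $K$-semi-invariant function has the form $u(w)z_1^{m_1}\cdots z_r^{m_r}$. This has two consequences. First, there is a unique germ of $K$-equivariant biholomorphism from $\sN_{Z/X}$ to $X$ which induces the identity on $Z$ and on its normal bundle. Second, this germ sends $D_Y$ to $D$, because each component of $D$ has a semi-invariant local equation, and so is defined by some $z_i$ or by a function of $w$. By uniqueness, the germs glue to an isomorphism of pairs between neighbourhoods of $Z$ in $Y$ and in $X$.

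The equivariant automorphisms of $F$ are the elements of $\bT$, and $\bT$ acts on the tangent space at $o$ as the full diagonal group. Hence there is also a unique $\bT$-equivariant isomorphism $\pi^{-1}(Z^\circ)\cong X^\circ$ over $Z^\circ$ inducing the identity on the normal bundle of $Z^\circ$. It respects the boundaries, and it agrees with the previous isomorphism near $Z^\circ$.

Together they define a holomorphic map to $X$ on the union of $Y\setminus\pi^{-1}(B)$ and a neighbourhood of $Z$. Every component of $\pi^{-1}(B)$ meets $Z$. By Fact \ref{fact:Siu}, we obtain a bimeromorphic map $\phi\colon Y\map X$. It restricts to an isomorphism $Y\setminus D_Y\cong X\setminus D$.

\medskip

\noindent\textit{Step 6.}
Fix a hermitian metric on $\sE_Y:=T_Y(-\log D_Y)$. This bundle is trivial locally over the compact manifold $Z$, so the analogue of \eqref{eq:harnack} holds on the fibers $Y_t$ of $\pi$.

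Since $\phi$ is an isomorphism of pairs near $Z$, the map $d\phi\colon\sE_Y\to\sE$ and its inverse are bounded along $Z$. Now let $t\in Z^\circ$ and $y\in Y_t$. Any vector of $\sE_Y$ at $y$ is the value of a section $s\in H^0(Y_t,{\sE_Y}_{|Y_t})$, and $d\phi(s)$ is a section of $\sE_{|X_t}$. In the list
$$|s(y)|,\qquad|s(t)|,\qquad|d\phi(s(t))|,\qquad|d\phi(s(y))|,$$
consecutive terms are comparable, with constants independent of $t$, $y$ and $s$. Hence $d\phi$ and its inverse are bounded on $\pi^{-1}(Z^\circ)$. By Lemma \ref{lemma:graph}, the pairs $(X,D)$ and $(Y,D_Y)$ are toroidally equivalent. This proves Item (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:characterization}]
In Item (1), the conditions are clearly necessary. If they hold, then Theorem \ref{thm:main} (1) makes $(X,D)$ a toric fiber bundle, and its base has no rational curve by Step 3 above.

For Item (2), assume first that $T_X(-\log D)$ is R-flat. By \eqref{eq:residue}, Theorem \ref{thm:main} (3) applies to every stratum.

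Conversely, let $\nu$ be a rational curve and let $S$ be the smallest stratum containing it. Then $\nu$ is an interior curve of $(S,D_S)$. It lifts to the given \'etale cover, and then to a common toroidal modification of this cover and of the toric fiber bundle $(Y,D_Y)\to(T,B)$. Its image in $T$ is not contained in $B$, so it is a point. Since $T_Y(-\log D_Y)$ is trivial on the fibers, $\nu^*T_S(-\log D_S)$ is trivial. By \eqref{eq:residue}, so is $\nu^*T_X(-\log D)$.
\end{proof}

We finally turn to singular pairs.

\begin{thm}\label{thm:singular}
Let $X$ be a normal compact K\"ahler variety and let $D$ be a reduced divisor such that $(X,D)$ is log canonical. Assume that $T_X(-\log D)$ is locally free, and trivial on every rational curve meeting $X_\reg\setminus D$. Then there are a Zariski open set $X^\circ\supseteq X_\reg\setminus D$ and a toric fiber bundle $a\colon(X^\circ,D_{|X^\circ})\to T^\circ$ such that every rational curve meeting $X_\reg\setminus D$ lies in a fiber of $a$.

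If moreover the pull-back of $-(K_X+D)$ to a resolution is pseudo-effective, then $X^\circ=X$, and $T^\circ$ is a compact K\"ahler manifold without rational curves whose real first Chern class is zero. In this case $T^\circ$ is projective if $X$ is.
\end{thm}

\begin{proof}
Let $\beta\colon(\tilde X,\tilde D)\to(X,D)$ be as in Lemma \ref{lemma:resolution}. Theorem \ref{thm:main} applies to $(\tilde X,\tilde D)$ and gives a toric fiber bundle $\tilde a\colon\tilde X\setminus\tilde D^v\to T^\circ$. By Lemma \ref{lemma:fibers}, a fiber of $\beta$ which meets $\tilde X\setminus\tilde D^v$ lies in a fiber of $\tilde a$. Set $X^\circ:=X\setminus\beta(\tilde D^v)$. Then $\beta^{-1}(X^\circ)=\tilde X\setminus\tilde D^v$. Since $X$ is normal, $\tilde a=a\circ\beta$ for a proper holomorphic map $a\colon X^\circ\to T^\circ$.

Over a small ball in $T^\circ$, write $\tilde a^{-1}(\bB)=\tilde F\times\bB$. The coordinate vector fields of $\bB$ descend to vector fields on $a^{-1}(\bB)$ preserving $D$. Their flows identify $\beta$ with the product of a bimeromorphic morphism $\beta_0\colon\tilde F\to F$ and the identity of $\bB$. Here $F$ is a normal K\"ahler space.

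The pull-back to $\tilde F$ of a K\"ahler class of $F$ is nef, and it vanishes exactly on the curves contracted by $\beta_0$. It thus cuts out a face of the Mori cone of the toric variety $\tilde F$, and $\beta_0$ has the same fibers as the toric contraction of this face. Hence $F$ is a projective toric variety, and $D_{|F}=(\beta_0)_*\partial\tilde F=\partial F$.

The remaining assertions follow from Theorem \ref{thm:main} (1) and (2) for $(\tilde X,\tilde D)$.
\end{proof}

\section{Examples}\label{section:examples}

The first three examples concern Theorem \ref{thm:main} (3).

\begin{exmp}
Let $T$ be a relatively minimal elliptic surface over a curve of positive genus, whose singular fibers are of type $I_n$ with $n\ge2$. Let $B$ be the sum of these fibers. The rational curves of $T$ are the components of $B$, and each of them meets the rest of $B$ in two points. By \eqref{eq:residue}, $T_T(-\log B)$ is R-flat. So the base may contain rational curves.
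\end{exmp}

\begin{exmp}
Let $E$ be an elliptic curve and let $b\in E$. Equip $\bP^1\times E$ with the boundary $\{0,\infty\}\times E+\bP^1\times\{b\}$, and blow up the stratum $(0,b)$. The resulting pair has R-flat logarithmic tangent bundle, but none of its \'etale covers is a $\bP^1$-bundle. So toroidal modifications are needed.
\end{exmp}

\begin{exmp}
Let $A'\to A$ be an \'etale double cover of abelian surfaces, with involution $\tau$. Let $L$ be a very ample line bundle on $A$, and let $b\in H^0(A,L^{\otimes2})$ define a smooth curve $B$. Its preimage $B'\subset A'$ is ample, hence connected. Consider the conic bundle $X'=\{uv=bw^2\}$ over $A'$, where $u$ and $v$ take values in the pull-back of $L$, with boundary $\{bw=0\}$. The map $[u:w]$ presents it as the blow-up of a stratum in a toric $\bP^1$-bundle over $(A',B')$.

Blow up the stratum $\{u=v=0\}$ of $X'$, and divide by the free involution which covers $\tau$ and exchanges $u$ and $v$. We obtain a projective log smooth pair $(X,D)$ with $T_X(-\log D)$ R-flat. Its MRC fibration is $X\to A$.

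Write $\bC(A')=\bC(A)(\sqrt d)$. The generic fiber of $X\to A$ is the conic attached to the quaternion algebra $(d,b)$. The residue of this algebra along $B$ is the class of $B'\to B$, which is nontrivial. Hence $X\to A$ is not birational to a smooth $\bP^1$-fibration over any smooth projective model of $A$. So the \'etale cover is needed.
\end{exmp}

The last two examples concern the hypotheses of Theorem \ref{thm:main} (2) and Theorem \ref{thm:singular}.

\begin{exmp}
With $E$ an elliptic curve, let $X$ be the blow-up of $\bP^1\times E$ at a point of $\{0,\infty\}\times E$, and let $D$ be the strict transform of this divisor. Then $K_X+D\sim0$, and $T_X(-\log D)$ is trivial on all rational curves other than the two components of the singular fiber. The pair is not a toric fiber bundle.
\end{exmp}

\begin{exmp}
Let $D\subset\bP^2$ be the union of the parabola $x=y^2$ and the line at infinity. The vector fields $2x\partial_x+y\partial_y$ and $2y\partial_x+\partial_y$ preserve $D$, and their determinant is a reduced equation of $D$. They therefore trivialize $T_{\bP^2}(-\log D)$. The pair is not toric, since $D$ has only two components. So Theorem \ref{thm:singular} fails for pairs which are not log canonical.
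\end{exmp}

\end{document}
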